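\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\dd}{\,\mathrm d}

\title[The van der Pol amplitude exceeds two]
{An elementary proof that the amplitude of the van der Pol
limit cycle exceeds two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Van der Pol equation, Li\'enard system, limit cycle, amplitude}

\begin{document}

\begin{abstract}
We give a short proof, checkable by hand, that the limit cycle of
$\ddot x+\mu(x^2-1)\dot x+x=0$ has amplitude greater than $2$ for
every $\mu>0$. Liu and Zhuang recently obtained this theorem by a
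computer-assisted argument. For $\mu\ge4$ we use three elementary
estimates along the upper half of the cycle. For $0<\mu\le4$ we use
an energy function that is quadratic in the velocity, and the required
sign condition comes down to the positivity of one polynomial of
degree five in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Many self-excited oscillators are modelled by a Li\'enard system
\begin{equation}\label{sys:Lienard}
    \dot x=y,\qquad \dot y=-g(x)-\mu f(x)y,\qquad \mu>0.
\end{equation}
Once such a system is known to have a closed orbit, it is natural to
ask for its \emph{amplitude}, that is, the largest value of $|x|$ on
the orbit. The standard test case is the van der Pol equation
\begin{equation}\label{eq:vdP}
    \ddot x+\mu(x^2-1)\dot x+x=0,\qquad \mu>0,
\end{equation}
for which $f(x)=x^2-1$ and $g(x)=x$. By Li\'enard's theorem,
\eqref{eq:vdP} has exactly one closed orbit for each $\mu>0$; see
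Lefschetz \cite[Chapter~XI]{Lefschetz}. We write $A(\mu)$ for the
amplitude of this limit cycle.

The amplitude tends to $2$ from above at both ends of the parameter
range. Indeed, $A(\mu)-2$ is asymptotic to $\mu^2/96$ as $\mu\to0^+$
and to a positive multiple of $\mu^{-4/3}$ as $\mu\to+\infty$; see
Buonomo \cite{Buonomo} and Cartwright \cite{Cartwright}. Upper bounds
valid for all $\mu$ are due to Odani \cite{Odani}, Yang and Zeng
\cite{YangZeng}, Cao and Liu \cite{CaoLiu}, and Turner, McClintock and
Stefanovska \cite{Turner}, whose bound is $2.0672$. On numerical
evidence, Odani \cite{Odani} conjectured that $2<A(\mu)<2.0235$.
Liu and Zhuang \cite[Theorem~1.1]{LiuZhuang} recently settled the
first of these two inequalities.

\begin{thm}\label{thm:main}
    For every $\mu>0$, the limit cycle of \eqref{eq:vdP} has
    amplitude $A(\mu)>2$.
\end{thm}

The proof in \cite{LiuZhuang}, which is the only earlier one known to
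us, has three parts, and each ends in an exact machine computation.
For $\mu\ge12$, an orbit comparison built on an involution leads to
the sign of an integral, which is certified from a Taylor expansion
of order $160$. For $\mu<1$, a perturbation series of order $24$ leads
to the positivity of a polynomial of bidegree $(194,48)$. For
$1\le\mu\le12$, an energy function of degree $176$ in $y$ leads to the
positivity of a polynomial of bidegree $(175,87)$.

The purpose of this paper is to prove Theorem~\ref{thm:main} without
a computer and without using any result of \cite{LiuZhuang}. We need
two regimes. For $\mu\ge4$ we follow Liu and Zhuang in estimating,
from both sides, the height at which an orbit crosses $x=0$. We do so
directly, with a straight-line barrier, the Cauchy--Schwarz inequality
and a logarithmic identity. Unlike \cite{LiuZhuang}, we keep the
velocity that the cycle has already gained at $x=-1$, and this is
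what lowers the threshold to $\mu=4$.

For $0<\mu\le4$ we use a criterion that is no harder to prove for
general symmetric Li\'enard systems. We state it under the following
hypothesis.
\begin{itemize}
    \item[(H)] $f,g\in C^1(\mathbb R)$, $f$ is even, $g$ is odd, and
    $g(x)>0$ for $x>0$.
\end{itemize}

\begin{thm}\label{thm:criterion}
    Assume (H). Let $c>0$, let $b\in C^1(\mathbb R)$ be odd, and put
    \begin{equation}\label{def:Phi}
        k=f+b',\qquad h=g+\mu^2bk,\qquad
        E(x)=2\int_x^c h(s)\dd s,\qquad \Phi=bh-kE.
    \end{equation}
    If $b\ge0$, $k\ge0$ and $\Phi>0$ on $(0,c)$, then every closed
    orbit of \eqref{sys:Lienard} has amplitude greater than $c$.
\end{thm}

This criterion is a variant of a known method, in which one seeks a
function $H$, polynomial in $y$, such that $\dot H$ plus a multiple of
$H$ depends on $x$ alone. The multiplier is zero in the work of
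Giacomini and Neukirch \cite{GiacominiNeukirch}, and it is a constant
times the divergence for Dulac--Cherkas functions; see Cherkas, Grin
and Schneider \cite{CGS} and Gasull and Giacomini \cite{GasullGiacomini}.
Here the multiplier varies with $b$, which allows us to keep $H$
quadratic in $y$. Our choice of $b$ starts from the algebraic limit
cycle of Wilson \cite{Wilson}; see Remark~\ref{rmk:choice}.

Section~\ref{sec:symmetric} contains the proof of
Theorem~\ref{thm:criterion}. In Section~\ref{sec:vdp} we treat the two
regimes and deduce Theorem~\ref{thm:main}.

\section{A result for symmetric Li\'enard systems}\label{sec:symmetric}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
    The function $h$ is odd and nonnegative on $[0,c]$. Hence $k$, $E$
    and $\Phi$ are even and nonnegative on $[-c,c]$. In terms of
    $w=y-\mu b(x)$, system \eqref{sys:Lienard} reads
    \[
        \dot x=w+\mu b,\qquad \dot w=-h-\mu kw.
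    \]
    Since $E'=-2h$, the function $H=w^2-E(x)$ satisfies
    $\dot H=2\mu(bh-kw^2)$, that is,
    \begin{equation}\label{eq:Hdot}
        \dot H+2\mu kH=2\mu\Phi.
    \end{equation}

    Suppose that a closed orbit of period $T$ lies in the strip
    $|x|\le c$. It surrounds the origin, which is the only equilibrium,
    so it meets both halves of the $y$-axis. Since $w=y$ on this axis,
    $w$ vanishes somewhere on the orbit. Take $t=0$ at such a point, so
    that $H(T)=H(0)\le0$. Multiplying \eqref{eq:Hdot} by
    $\rho(t)=\exp\bigl(2\mu\int_0^tk(x(s))\dd s\bigr)\ge1$ and
    integrating, we get
    \[
        0\ge\bigl(\rho(T)-1\bigr)H(0)
        =2\mu\int_0^T\rho(t)\,\Phi(x(t))\dd t.
    \]
    The integral is positive because $x(t)$ takes values in $(0,c)$.
    This is a contradiction.
\end{proof}

\section{Results for the van der Pol equation}\label{sec:vdp}

From now on $f(x)=x^2-1$, $g(x)=x$ and $A=A(\mu)$. The choice
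$b(x)=x-x^3/3$ and $c=\sqrt3$ gives $k=0$ and $\Phi=xb$, so
Theorem~\ref{thm:criterion} recovers the classical bound
\begin{equation}\label{ineq:sqrt3}
    A>\sqrt3.
\end{equation}

\subsection{Relaxation oscillation regime}
Let $\mu\ge4$, and write $\mu=4m^3$ with $m\ge1$. The limit cycle is
unique, so it is symmetric about the origin. It crosses each half of
the $x$-axis once, and its upper half is the graph of a continuous
function $y(x)$ on $[-A,A]$ with $y(\pm A)=0$ and
\begin{equation}\label{eq:graph}
    y>0,\qquad y'=-\frac xy-\mu(x^2-1)\qquad\text{on }(-A,A).
\end{equation}
Define
\[
    p(x)=\tfrac13(2-x)(1+x)^2,\qquad Y(x)=y(x)-\mu p(x).
\]
Since $p'=1-x^2$, we have
\begin{equation}\label{eq:Y}
    Y'=-\frac xy.
\end{equation}
The first two lemmas bound $Y(0)$ from below, working on the classical
scales $x+1\sim\mu^{-2/3}$ and $y\sim\mu^{-1/3}$ (cf.\
\cite{Cartwright}). The third bounds $Y(0)$ from above if $A\le2$.

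\begin{lem}\label{lem:fold}
    We have $y(-1)>\dfrac9{16m}$.
\end{lem}

\begin{proof}
    The function $\ell(x)=m(x+1)+\frac9{16m}$ vanishes at
    $x_0=-1-\frac9{16m^2}$. By \eqref{ineq:sqrt3} we have
    $|x_0|\le\frac{25}{16}<A$, so $y(x_0)>\ell(x_0)$. If the lemma
    fails, there is a first point $x\in(x_0,-1]$ at which $y=\ell$, and
    $y'\le m$ at this point. Put
    \[
        r=my(x)=\tfrac9{16}-m^2(|x|-1)>0.
    \]
    Since $|x|\ge1$, we have $x^2-1\le2|x|(|x|-1)$, and
    \eqref{eq:graph} gives
    \[
        y'(x)\ge|x|\Bigl(\frac mr-8m^3(|x|-1)\Bigr)
        =m|x|\Bigl(\frac1r+8r-\frac92\Bigr)
        \ge m\Bigl(4\sqrt2-\frac92\Bigr)>m,
    \]
    a contradiction.
\end{proof}

\begin{lem}\label{lem:lower}
    We have $Y(0)>\dfrac{11}{12m}$.
\end{lem}

\begin{proof}
    Put $Z=mY(0)$. By \eqref{eq:Y}, $Y$ increases on $[-1,0]$, and
    $Y(-1)=y(-1)$; in particular $Z>0$. For $x=-1+s/m^2$ with
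    $0\le s\le1$, we have $-x\ge1-s$ and
    \[
        y(x)\le Y(0)+\mu(1+x)^2=\frac{Z+4s^2}{m}.
    \]
    Integrating \eqref{eq:Y} over these $x$ and applying the
    Cauchy--Schwarz inequality, we obtain
    \[
        Z-my(-1)\ge\int_0^1\frac{1-s}{Z+4s^2}\dd s
        \ge\frac{\bigl(\int_0^1(1-s)^2\dd s\bigr)^2}
        {\int_0^1(1-s)^3(Z+4s^2)\dd s}
        =\frac{1/9}{Z/4+1/15}.
    \]
    If $Z\le\frac{11}{12}$, the last fraction is at least
    $\frac{80}{213}>\frac38$. Lemma~\ref{lem:fold} then gives
    $Z>\frac9{16}+\frac38=\frac{15}{16}>\frac{11}{12}$, a
    contradiction.
\end{proof}

\begin{lem}\label{lem:upper}
    If $A\le2$, then $N=\frac32\mu Y(0)$ satisfies
    $e^{N+1}\le27(1+N+\mu^2)$.
\end{lem}

\begin{proof}
    We have $Y(0)>0\ge-\mu p(A)=Y(A)$. Let $x_1$ be the first zero of
    $Y$ in $(0,A]$, so that $y>\mu p>0$ on $[0,x_1)$. Put
    \[
        \eta=\frac2{3\mu},\qquad L=Y-\eta\ln\Bigl(1+\frac y\eta\Bigr).
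    \]
    By \eqref{eq:graph} and \eqref{eq:Y}, on $[0,x_1)$ we have
    \[
        -L'=\frac{x-\frac23(x^2-1)}{y+\eta}
        =\frac{(2-x)(1+2x)}{3(y+\eta)}
        \le\frac{(2-x)(1+2x)}{3\mu p}
        =\frac{1+2x}{\mu(1+x)^2}.
    \]
    Since $L(x_1)\le0$, it follows that
    \[
        L(0)\le\frac1\mu\int_0^2\frac{1+2x}{(1+x)^2}\dd x
        =\frac1\mu\Bigl(2\ln3-\frac23\Bigr)=\eta(\ln27-1).
    \]
    Finally, $Y(0)=\eta N$ and $y(0)=Y(0)+\frac23\mu=\eta(N+\mu^2)$.
    The last inequality therefore says that
    $N-\ln(1+N+\mu^2)\le\ln27-1$.
\end{proof}

\begin{prop}\label{prop:large}
    If $\mu\ge4$, then $A(\mu)>2$.
\end{prop}

\begin{proof}
    Suppose that $A\le2$, and write $N=6m^3Y(0)$ as $\frac{11}2n$.
    By Lemma~\ref{lem:lower} we have $n>m^2\ge1$, so
    $\mu^2=16m^6<16n^3$. Lemma~\ref{lem:upper} gives
    \[
        e^{N+1}\le27\Bigl(1+\frac{11}2+16\Bigr)n^3<608\,n^3.
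    \]
    On the other hand, $e^{n-1}\ge n$ and
    $e^{13/2}>2.7^6\cdot1.6>619$, so
    \[
        e^{N+1}=e^{13/2}\bigl(e^{n-1}\bigr)^{11/2}>619\,n^3.
    \]
    These two inequalities are incompatible.
\end{proof}

\subsection{Weakly nonlinear and intermediate regimes}
Let $0<\mu\le4$, and put
\begin{equation}\label{def:lambda}
    \lambda=\frac{4\mu^2}{16+3\mu^2}\in(0,1],
    \qquad\text{so that}\qquad
    \frac\lambda{\mu^2}=\frac{4-3\lambda}{16}.
\end{equation}
For $x\in[0,2]$ we write $z=x^2$ and $u=4-x^2$; note that
$0\le zu\le4$. We shall apply Theorem~\ref{thm:criterion} with
\begin{equation}\label{def:b}
    c=2,\qquad b(x)=\frac{xu}4\Bigl(1-\frac{\lambda zu}{48}\Bigr).
\end{equation}
The computation involves the polynomials
\[
    K=\frac{u(12-7z)}{48},\qquad M=\frac{u(16z^2-3z-4)}{160},
\]
and
\[
    Q_\lambda=\frac{(4-3\lambda)(3-2z)}8
    +(1-\lambda K)(z-1-\lambda M).
\]

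\begin{lem}\label{lem:Phi}
    On $[0,2]$ we have $b\ge0$, $k\ge0$ and
    $\Phi\ge\dfrac{\mu^2zu^2}{96}\,Q_\lambda$.
\end{lem}

\begin{proof}
    Since $\lambda zu\le4$, we have $b\ge0$. Differentiating
    \eqref{def:b} gives $b'=1-\frac34z-\frac14\lambda zK$, whence
    \begin{equation}\label{eq:k}
        k=\frac z4(1-\lambda K),\qquad
        xb-ku=\frac{\lambda zu^2(3-2z)}{48}.
    \end{equation}
    As $K\le u/4\le1$, we have $k\ge0$.

    Let $J=\int_x^2f(s)b(s)\dd s$. Since $b(2)=0$, the definitions
    \eqref{def:Phi} give $E=u+\mu^2(2J-b^2)$ and
    \begin{equation}\label{eq:Phi}
        \Phi=xb-ku+2\mu^2k\,(b^2-J).
    \end{equation}
    With the substitution $r=4-s^2$, we find
    \[
        J=\int_0^u(3-r)\Bigl(\frac r8-\frac{\lambda(4-r)r^2}{384}\Bigr)\dd r
        =\frac{u^2(1+2z)}{48}-\frac{\lambda u^3(4+3z+4z^2)}{7680}.
    \]
    Dropping the nonnegative term in $\lambda^2$ from $b^2$, we have
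    $b^2\ge zu^2/16-\lambda z^2u^3/384$. Therefore
    \[
        b^2-J\ge\frac{u^2}{48}(z-1-\lambda M).
    \]
    Inserting this and \eqref{eq:k} into \eqref{eq:Phi} yields
    \[
        \Phi\ge\frac{\mu^2zu^2}{96}
        \Bigl(\frac{2\lambda}{\mu^2}(3-2z)
        +(1-\lambda K)(z-1-\lambda M)\Bigr),
    \]
    and the last factor equals $Q_\lambda$ by \eqref{def:lambda}.
\end{proof}

\begin{lem}\label{lem:Q}
    We have $Q_\lambda>0$ for $0\le z\le4$ and $0\le\lambda\le1$.
\end{lem}

\begin{proof}
    As a polynomial in $\lambda$, $Q_\lambda$ has degree at most two,
    its coefficient of $\lambda^2$ is $KM$, and $Q_0=\frac12$. Hence
    \[
        Q_\lambda=(1-\lambda)\bigl(\tfrac12-\lambda KM\bigr)+\lambda Q_1,
    \]
    and it suffices to show that $KM<\frac12$ and $Q_1>0$.

    If $z\ge\frac{12}7$, then $K\le0\le M$. If $z<\frac{12}7$, then
    $0\le K\le u/4$ and $M\le z^2u/10$, so
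    $KM\le(zu)^2/40\le\frac25$.

    To treat $Q_1$, put $s=z-1\in[-1,3]$. Then
    \begin{align*}
        7680\,Q_1
        &=960(1-2s)+(33+26s-7s^2)(-27+82s-19s^2+16s^3)\\
        &=69+84s+1694s^2-540s^3+549s^4-112s^5\\
        &=20+(7+6s)^2+s^2(1658-540s)+s^4(549-112s).
    \end{align*}
    Since $s\le3$, this is at least $20$.
\end{proof}

Lemmas~\ref{lem:Phi} and~\ref{lem:Q} show that $b\ge0$, $k\ge0$ and
$\Phi>0$ on $(0,2)$. Theorem~\ref{thm:criterion} now gives the
following.

\begin{prop}\label{prop:small}
    If $0<\mu\le4$, then $A(\mu)>2$.
\end{prop}

\begin{rmk}\label{rmk:choice}
    The choice \eqref{def:b} can be explained as follows. For
    $0<\mu<2$, the curve $(y-\mu xu/4)^2=u$ is a limit cycle of
    Wilson's equation \cite{Wilson}, which is obtained by adding
    $-\mu^2x^3u/16$ to the left side of \eqref{eq:vdP}. This suggests
    trying $b=xu/4$, for which $\Phi=\mu^2zu^2(z-1)/96$ changes sign.
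    The second term of \eqref{def:b} contributes another multiple of
    $zu^2$ to $\Phi$. If $\lambda\sim\mu^2/4$ as $\mu\to0^+$, it turns
    the factor $z-1$ into the constant $Q_0=\frac12$ to leading order.
    The denominator in \eqref{def:lambda} keeps $\lambda\le1$, and
    hence $k\ge0$, up to $\mu=4$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Proposition~\ref{prop:large} if $\mu\ge4$ and
Proposition~\ref{prop:small} if $0<\mu\le4$. \qed

\end{document}
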